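\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,times,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
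\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\indep}{\perp\!\!\!\perp}

\begin{document}

\title{Locking extensions and the standardness problem for dynamical filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of finding a standardness criterion for dynamical filtrations, i.e.\ filtrations $(\F_n)_{n\le0}$ made of factor $\s$-algebras. Our main result is that there is no Borel criterion: standard dynamical filtrations form a \emph{complete analytic} set. This remains true among the weakly mixing, zero entropy, I-cosy filtrations whose steps $\F_n\to\F_{n-1}$ are all of product type. In particular, some of those filtrations are not standard, which answers a question of Benzoni. For a single extension of weakly mixing systems, standardness and product type are also complete analytic. The proofs rely on two-point extensions, called \emph{locks}, that restrict the possible changes of innovation. We then show that Vershik's criterion does hold when the steps are relatively Bernoulli: such a filtration is of product type as soon as it is I-cosy.
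\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

This paper is about recognizing when a chain of factors of a dynamical system is built from independent pieces. A filtration $(\F_n)_{n\le 0}$ on a probability space is \emph{of product type} if it is generated by independent random variables, and it is \emph{standard} if it can be immersed in a filtration of product type. Both definitions ask for the existence of an auxiliary object. The central theorem of the theory, due to Vershik \cite{Vershik}, replaces that search by a test on the filtration itself. In the form given by \'Emery and Schachermayer \cite{ES} (see also \cite{Laurent}), it says that a filtration is standard if and only if it is \emph{I-cosy}: two copies that are independent in the distant past can be coupled, in real time, so as to end up close to each other.

Lanthier and de la Rue \cite{LdR} carried those notions over to \emph{dynamical filtrations}, where every $\s$-algebra and every coupling must be invariant under a transformation $T$. They proved that standardness still implies I-cosiness. Finding a standardness criterion in this setting is presented in \cite{Benzoni} as one of the main goals of the theory. In that paper, Benzoni shows that I-cosiness is not such a criterion, because a single extension $\F_0\to\F_{-1}$ can already be non-standard. That obstruction disappears if every step $\F_n\to\F_{n-1}$ is a direct product, and his paper ends by asking whether an I-cosy filtration with such steps can still be non-standard.

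We show that it can, and that no other Borel condition can take the place of I-cosiness. To each tree $\calT$ on the integers we attach, continuously, a weakly mixing I-cosy filtration whose steps are direct products (Theorem \ref{thm:main}). \emph{It is of product type if $\calT$ has an infinite branch, and it is not even standard otherwise.} So standardness is not a Borel property. It cannot be decided by a countable scheme of tests on finite dimensional distributions, as it is in Vershik's criterion. The same holds for a single extension (Theorem \ref{thm:ext}).

The use of trees to prove that a problem in ergodic theory is not Borel follows Foreman, Rudolph and Weiss \cite{FRW}, who treated conjugacy. Their result applies to the non-ergodic extension $\bfX_1\sqcup\bfX_2\to\{1,2\}$, which is a direct product exactly when $\bfX_1\cong\bfX_2$. But that extension is always standard, since both fibers are factors of $\bfX_1\otimes\bfX_2$. The difficulty with standardness is that one has to control all the larger systems in which a filtration might be immersed. For earlier work on factors that have an independent complement, see \cite{Thouvenot} and \cite{Leuridan}.

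\begin{exe}\label{exe:signs}
Our construction starts from a classical phenomenon, familiar from the examples of Vinokurov and Tsirelson (see \cite{ES}). Let $(m_n)_{n\le0}$ be independent uniform elements of $\{\pm1\}^\bbZ$, with $T$ the shift, and let $\F$ be the filtration they generate. The sequence $e_n:=m_nm_{n-1}$ is independent of $\F_{n-1}$, and $\F_n=\F_{n-1}\vee\s(e_n)$. Yet the $e_n$ do not generate $\F$, because they are unchanged when every $m_n$ is replaced by $-m_n$.
\end{exe}

We would like to enlarge such a filtration so that the bad innovations $e_n$ can no longer be exchanged for the good ones $m_n$. For systems of zero entropy, we do this with two-point extensions that we call \emph{locks} (Theorem \ref{thm:lock}). A lock can also be made to tolerate a change of one process when it is compensated by a change of another one, chosen in an infinite list. This is how the trees come in.

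For the Bernoulli shifts of Example \ref{exe:signs}, the situation is the opposite. Our second result is that, when the steps are relatively Bernoulli, I-cosiness, standardness and product type are equivalent (Theorem \ref{thm:bernoulli}). This gives the desired criterion for the two families that motivated the theory: the filtrations of cellular automata with additive noise \cite{LdR} and the weak Pinsker filtrations \cite{BenzoniWP}.

\subsubsection*{Outline of the paper}

Section \ref{sect:def} contains the definitions and the statements of the non-Borel results. Locks are built in Section \ref{sect:locks}. In Section \ref{sect:trees}, we give a weakly mixing, zero entropy version of Example \ref{exe:signs} and combine it with locks to prove Theorems \ref{thm:main} and \ref{thm:ext}. Section \ref{sect:bernoulli}, which does not depend on Sections \ref{sect:locks} and \ref{sect:trees}, deals with relatively Bernoulli steps.

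\subsection{Notations}

A \emph{system} is an invertible measure-preserving transformation of a Lebesgue probability space. It need not be ergodic. We write $T$, $\bbP$ and $\bbE$ for the transformation, the measure and the expectation of the system at hand, and $\bfW\otimes\bfC$ for a direct product. Relations between $\s$-algebras hold modulo null sets. A \emph{factor $\s$-algebra} is a $\s$-algebra $\B$ with $T^{-1}\B=\B$. Independence is denoted by $\indep$, and relative independence over $\B$ by $\indep_\B$. A \emph{process} is a sequence $\xi=(\xi(i))_{i\in\bbZ}$ with $\xi(i)=\xi(0)\circ T^i$. Processes with values in $\{\pm1\}$ are multiplied coordinatewise. In a self-joining, primes or superscripts distinguish the copies of an object.

We refer to \cite{Glasner} for general background. Weak mixing and zero entropy pass to factors, direct products and inverse limits. Zero entropy also passes to two-point extensions.

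For a factor $\s$-algebra $\B$, let $\K(\B)$ be generated by the $\B$-measurable eigenfunctions, invariant functions included. Then $L^2(\K(\B))$ is the closed span of those eigenfunctions, and its orthogonal complement in $L^2(\B)$ consists of the functions with continuous spectral measure. A convolution is continuous as soon as one of its terms is, so we have:
\begin{enumerate}[label=(K\arabic*)]
\item if $\B\indep\C$, then $\K(\B\vee\C)=\K(\B)\vee\K(\C)$;
\item every weakly mixing factor contained in $\B$ is independent of $\K(\B)$.
\end{enumerate}

Finally, $\bfQ$ denotes Chacon's transformation. It is weakly mixing and has zero entropy. By a theorem of del Junco, Rahe and Swanson \cite{dJRS}, in an ergodic self-joining $(Q^1,Q^2)$ of $\bfQ$, either the two copies are independent, or $Q^1=T^kQ^2$ for some $k\in\bbZ$.

\section{Product type, standardness and I-cosiness}\label{sect:def}

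\subsection{Definitions}

The following notions come from \cite{LdR} and \cite{Benzoni}.

\begin{defi}
An \emph{extension} $\A\to\B$ is a pair of factor $\s$-algebras $\B\subset\A$. An \emph{innovation} for it is a factor $\s$-algebra $\C$ such that $\C\indep\B$ and $\A=\B\vee\C$. The extension is \emph{of product type} if it has an innovation. It is \emph{standard} if, on a possibly larger system, there are factor $\s$-algebras $\W\supset\B$ and $\C$ such that
$$\A\indep_\B\W,\qquad \C\indep\W,\qquad \A\subset\W\vee\C.$$
\end{defi}

\begin{defi}
A \emph{dynamical filtration} is an increasing sequence $\F=(\F_n)_{n\le0}$ of factor $\s$-algebras. Its \emph{steps} are the extensions $\F_n\to\F_{n-1}$. It is \emph{of product type} if $\F_n=\bigvee_{k\le n}\C_k$ for all $n$, for some mutually independent factor $\s$-algebras $\C_k$. It is \emph{immersed} in a dynamical filtration $\G$ if $\F_n\subset\G_n$ and $\F_n\indep_{\F_{n-1}}\G_{n-1}$ for all $n$. It is \emph{standard} if it has an isomorphic copy immersed in a dynamical filtration of product type.
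\end{defi}

We will often use the following consequence of the definition:
\begin{equation}\label{eq:imm}
\text{if $\F$ is immersed in $\G$, $\C\subset\F_n$ and $\C\indep\F_{n-1}$, then $\C\indep\G_{n-1}$.}
\end{equation}
Conversely, suppose that for all $n$ we have $\F_n\subset\G_n$ and that $\F_n\to\F_{n-1}$ has an innovation independent of $\G_{n-1}$. Then $\F$ is immersed in $\G$.

\begin{defi}
A \emph{real time joining} of $\F$ is a self-joining in which both copies $\F'$ and $\F''$ are immersed in $\F'\vee\F''$. The filtration is \emph{I-cosy} if, for every finite valued $\F_0$-measurable $\xi$ and every $\delta>0$, there are a real time joining and an integer $n_0\le0$ such that $\F'_{n_0}\indep\F''_{n_0}$ and $\bbP(\xi'\ne\xi'')\le\delta$.
\end{defi}

It is enough to check this on a set of variables $\xi$ that is dense for convergence in probability. Allowing values in a compact metric space, as in \cite{Benzoni}, gives the same notion. Product type implies standardness, and standardness implies I-cosiness \cite[Theorem 3.10]{LdR}.

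\subsection{The complexity of standardness}

Consider arrays $(U_n(i))_{n\le0,\,i\in\bbZ}$ with entries in $\{\pm1\}^\bbN$. Let $\mathfrak F$ be the compact metrizable space of the laws of such arrays that are invariant under the shift of $i$. Each of these laws defines a dynamical filtration $\F_n:=\s(U_k;\,k\le n)$, and every dynamical filtration is obtained in this way up to isomorphism. Arrays with two rows give a space $\mathfrak E$ of extensions.

\begin{prop}\label{prop:complexity}
In $\mathfrak F$ and in $\mathfrak E$, product type and standardness define analytic sets. I-cosiness defines a Borel subset of $\mathfrak F$.
\end{prop}

\begin{proof}
Let $\lambda$ range over the invariant joint laws of two arrays $U$ and $U'$. Take a continuous function $g$ and a $\s$-algebra $\scrH$ generated by a set of coordinates. The map $\lambda\mapsto\|\bbE_\lambda[g\,|\,\scrH]\|_2$ is Borel, since it is a supremum over finite sets of coordinates. Inclusions and relative independence between such $\s$-algebras amount to countably many equalities between such norms. Hence the following condition on $\lambda$ is Borel: the rows of $U'$ are independent, and the filtration of $U$ is equal to (resp.\ immersed in) that of $U'$. Taking the first marginal proves the first assertion, and the same argument works for extensions.

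Now fix $\xi$ depending on finitely many coordinates, a rational $\delta$, and $n_0$. The pairs $(\mu,\lambda)$ such that $\lambda$ is a real time joining of $\mu$ as in the definition of I-cosiness form a Borel set. For fixed $\mu$, the section is compact. Indeed, immersion is expressed by equations
$$\int\big(g-\bbE_\mu[g\,|\,\F_n]\big)(U)\,h(U,U')\,d\lambda=0,$$
with $g$ and $h$ continuous, and such integrals are continuous on the set of self-joinings of $\mu$. A Borel set with compact sections has a Borel projection \cite[Theorem 18.18]{Kechris}. The remaining quantifiers are countable.
\end{proof}

In particular, standardness is Borel when $T$ is the identity, since it then coincides with I-cosiness.

Let $\bbU$ be the set of finite words on $\bbN=\{0,1,\dots\}$, with empty word $\varnothing$. The \emph{children} of $u\in\bbU$ are the words $uk$, $k\in\bbN$. A \emph{tree} is a subset of $\bbU$, possibly empty, that is closed under taking prefixes. Trees form a compact subset of $\{0,1\}^\bbU$. Our main results are the following.

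\begin{thm}\label{thm:main}
There is a continuous map $\calT\mapsto\F^\calT$ from trees to $\mathfrak F$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\F^\calT_0$ is weakly mixing and has zero entropy, every step of $\F^\calT$ is of product type, and $\F^\calT$ is I-cosy;
\item if $\calT$ has an infinite branch, $\F^\calT$ is of product type;
\item if $\calT$ has no infinite branch, $\F^\calT$ is not standard.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:ext}
There is a continuous map $\calT\mapsto(\A^\calT\to\B)$ from trees to $\mathfrak E$, with $\A^\calT$ weakly mixing and of zero entropy, such that the extension is of product type if $\calT$ has an infinite branch, and is not standard otherwise.
\end{thm}

The empty tree already answers the final question of \cite{Benzoni}. The trees with an infinite branch form a complete analytic set \cite[Theorem 27.1]{Kechris}, so with Proposition \ref{prop:complexity} we get:

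\begin{cor}
In $\mathfrak F$ and in $\mathfrak E$, product type and standardness define complete analytic sets. No Borel property holds for all the objects of product type and fails for all the non-standard ones. For filtrations, this is so even if one only considers those that satisfy Theorem \ref{thm:main} (i).
\end{cor}

\section{Locking extensions}\label{sect:locks}

When a filtration is immersed in one of product type, each of its innovations appears in a product $\bfW\otimes\bfC$ as a factor independent of $\bfW$. Such a factor can depend on both coordinates, as $e_n$ does in Example \ref{exe:signs}. We want to limit that dependence.

\begin{defi}
Let $\W$ and $\C$ be the $\s$-algebras of the two coordinates of $\bfW\otimes\bfC$. A random variable on this product is \emph{pinned} if it is $\K(\W)\vee\C$-measurable.
\end{defi}

This section is devoted to the following result.

\begin{thm}\label{thm:lock}
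Let $\bfV$ be a weakly mixing system of zero entropy, $Q$ a factor map from $\bfV$ onto $\bfQ$, and $(D_j)_{j\ge1}$ a sequence of $\{\pm1\}$-valued processes on $\bfV$. There are functions $f_j:V\to\{\pm1\}$ such that $f_j$ is $\s(Q,D_j)$-measurable, $\sum_j\bbP(f_j\circ T\ne f_j)<\infty$, and the following holds. Set
$$\varphi:=\prod_{j\ge1}f_j\cdot(f_j\circ T),$$
and let $\hat\bfV$ be the extension $(v,F)\mapsto(Tv,F\varphi(v))$, where $F$ is a fair sign independent of $v$. Let $\bfL$ be the factor of $\hat\bfV$ generated by $Q$, the $D_j$ and $F$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\hat\bfV$ is weakly mixing;
\item whenever $\bfL$ is a factor of a product $\bfW\otimes\bfC$ and is independent of $\bfW$, we have
$$\big\|D_j(0)-\bbE[D_j(0)\,|\,\K(\W)\vee\C]\big\|_2\underset{j\to\infty}{\longrightarrow}0.$$
\end{enumerate}
\end{thm}

We call $F$ a \emph{lock} for $(D_j)$. By the Borel--Cantelli lemma, almost surely only finitely many terms in $\varphi$ differ from $1$. In (ii), $\bfW$ and $\bfC$ are arbitrary systems. On the other hand, any finite part of the product $\varphi$ is a coboundary, so a lock will not prevent a change that affects only finitely many $D_j$.

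\subsection{Construction of the cocycle}

A process of zero entropy has so few names that random codewords attached to them have no significant correlation of order four. Random coding of this kind is a classical device, see for instance the doubly minimal models of Weiss \cite{Weiss}.

Fix a sequence $(B_l)_{l\ge1}$ that is dense in the measure algebra of $V$, with $B_1=V$. We build $f_j$ and an integer $N_j$ by induction, starting from $N_0:=1$. At step $j$, set $L_j:=2^jN_{j-1}$, and let $\calP_j$ be the finite partition generated by $B_1,\dots,B_j$, $f_1,\dots,f_{j-1}$ and $D_j(0)$. Let $N$ be a multiple of $L_j$, to be chosen large, and set $M:=jN$.

Take a $\s(Q)$-measurable Rokhlin tower of height $M$ and measure at least $1-1/j$. Cut its base into $j$ pieces that are $\s(Q)$-measurable and of equal measure. A point $v=T^hv_0$, with $v_0$ in the base and $0\le h<M$, has a \emph{height} $h(v):=h$, a \emph{color} $\chi_j(v)$, which is the piece containing $v_0$, and a \emph{tag}
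$$\tau_j(v):=\big(\chi_j(v),\,D_j(0)(v_0),\dots,D_j(M-1)(v_0)\big).$$
Outside the tower, we set $\chi_j=\tau_j=*$. Each value of $\chi_j$ has probability at most $1/j$. So, for two copies of $\bfV$,
\begin{equation}\label{eq:colors}
Q^1\indep Q^2\quad\Longrightarrow\quad\bbP(\tau_j^1=\tau_j^2)\le1/j.
\end{equation}
Given signs $c(\tau,k)$, indexed by the tags $\tau$ and by $0\le k<M/L_j$, we define
$$f_j(v):=c\big(\tau_j(v),\lfloor h(v)/L_j\rfloor\big)$$
on the tower, and $f_j:=1$ elsewhere. Whatever the signs, $f_j$ is $\s(Q,D_j)$-measurable and
\begin{equation}\label{eq:slow}
\bbP(f_j\circ T\ne f_j)\le 2/L_j.
\end{equation}

We now choose $N$ and the signs. Since the entropy is zero, there is a set of $e^{o(N)}$ $\calP_j$-names on $[-M,M]$ with total measure at least $1-1/j$. Call a point \emph{good} if it has one of these names and lies in the tower at height at most $M-N$. The good points have measure at least $1-3/j$. The \emph{type} of a good point consists of its name, its height and its color. There are $e^{o(N)}$ types, and the type determines the tag.

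For $l\le j$ and four good points $v^1,\dots,v^4$, consider
\begin{equation}\label{eq:sum}
\frac1N\sum_{i=0}^{N-1}\prod_{r=1}^4(\one_{B_l}f_1\cdots f_j)(T^iv^r).
\end{equation}
This depends only on $l$, the four types and the signs. Choose the signs independently and uniformly, and suppose that the tag of $v^1$ differs from the three others. Condition on the signs attached to all the tags other than $\tau_j(v^1)$. Then \eqref{eq:sum} has the form $\sum_kc(\tau_j(v^1),k)\,x_k$, with $|x_k|\le L_j/N$ and $\sum_k|x_k|\le1$. By Hoeffding's inequality, its modulus exceeds $1/j$ with probability at most
$$2\exp\big(-N/(2j^2L_j)\big).$$
There are only $e^{o(N)}$ cases to consider. So we can fix $N_j:=N$ and the signs in such a way that \eqref{eq:sum} has modulus at most $1/j$ in all those cases. This ends the induction.

\begin{lem}\label{lem:four}
Let $g:=\one_{B_l}F$ for some $l$. In every $4$-fold self-joining of $\hat\bfV$,
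$$\bbP\Big(\Big|\frac1{N_j}\sum_{i=0}^{N_j-1}(g^1g^2g^3g^4)\circ T^i\Big|>\frac1j\ \text{ and }\ \tau^1_j\notin\{\tau_j^2,\tau_j^3,\tau_j^4\}\Big)\underset{j\to\infty}{\longrightarrow}0.$$
\end{lem}

\begin{proof}
By \eqref{eq:slow}, outside a set of measure at most $N_j\sum_{k>j}2/L_k\le2^{1-j}$, all the $f_k$ with $k>j$ are constant along $v,Tv,\dots,T^{N_j-1}v$. Along such a piece of orbit, $F$ is equal to $f_1\cdots f_j$ up to a constant sign. If the four points have this property and are good, the average in the statement is \eqref{eq:sum} up to a sign. The probability is therefore at most $4(3/j+2^{1-j})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lock} (i)]
Apply Lemma \ref{lem:four} and \eqref{eq:colors} to the product joining. The ergodic averages of $g^{\otimes4}$ tend to $0$ along $(N_j)$. Hence the fourth convolution power of the spectral measure of $g$ has no atom at $1$. That spectral measure is symmetric because $g$ is real, so it has no atom at all. The functions $\one_{B_l}F$ span a dense subspace of $L^2(\hat\bfV)\ominus L^2(\bfV)$, and $\bfV$ is weakly mixing. Therefore $\hat\bfV$ is weakly mixing.
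\end{proof}

\begin{lem}\label{lem:match}
Consider an ergodic $4$-fold self-joining of $\bfL$ such that $Q^1\indep Q^3$, $Q^1\indep Q^4$ and $\bbE[F^1F^2F^3F^4]\neq0$. Then there is $k\in\bbZ$ such that $\bbP(D^1_j(0)\ne D^2_j(k))\to0$.
\end{lem}

\begin{proof}
The tags are $\bfL$-measurable and the joining extends to $\hat\bfV$, so Lemma \ref{lem:four} applies with $g=F$. The ergodic averages converge to a non-zero constant, so $\tau_j^1\in\{\tau_j^2,\tau_j^3,\tau_j^4\}$ with probability tending to $1$. By \eqref{eq:colors}, this gives $\bbP(\tau_j^1=\tau_j^2)\to1$. By \eqref{eq:colors} again, $Q^1$ and $Q^2$ are not independent. So $Q^1=T^kQ^2$ for some $k$.

With probability tending to $1$, the point $v^1$ is in the $j$-th tower, more than $|k|$ levels away from both ends. Then $T^kv^2$ has the same height as $v^1$ and the same tag as $v^2$. If moreover $\tau_j^1=\tau_j^2$, reading the common tag at the common height gives $D^1_j(0)=D^2_j(k)$.
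\end{proof}

\subsection{Locks inside a direct product}

We get joinings of order four by doubling both coordinates of $\bfW\otimes\bfC$, as in the definition of the box norm (see \cite{Gowers}).

\begin{proof}[Proof of Theorem \ref{thm:lock} (ii)]
We work on $\bfW\otimes\bfW\otimes\bfC\otimes\bfC$, with coordinates $(w,w',c,c')$ and $\s$-algebra of invariant sets $\I$. The pairs
$$(w,c),\qquad(w',c),\qquad(w,c'),\qquad(w',c')$$
give four copies of $\bfL$, numbered in this order. Copy $1$ is independent of copy $4$. It is also independent of copy $3$: given $w$, those two copies are independent, and their laws do not depend on $w$ because $\bfL$ is independent of $\bfW$. Since $\bfL$ is weakly mixing, almost every ergodic component gives an ergodic self-joining of $\bfL$ with the same two independence properties. Set
$$E:=\big\{\bbE[F^1F^2F^3F^4\,|\,\I]\ne0\big\},\qquad E_k:=\big\{\bbP(D_j^1(0)\ne D_j^2(k)\,|\,\I)\to0\big\}.$$
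By Lemma \ref{lem:match}, we have $E\subset\bigcup_kE_k$.

Let $g_j:=D_j(0)-\bbE[D_j(0)\,|\,\K(\W)\vee\C]$, viewed as a function of $(w,c)$. Let $\R$ be generated by $w'$, $c$, $c'$ and the copy of $\K(\W)$ on the coordinate $w$. Then $g_j=D_j^1(0)-\bbE[D_j^1(0)\,|\,\R]$. By (K1), $\I\subset\R$, so both $E_k$ and $D_j^2(k)$ are $\R$-measurable. Since conditional expectation is an orthogonal projection,
$$\|g_j\one_{E_k}\|_2\le\big\|(D^1_j(0)-D^2_j(k))\one_{E_k}\big\|_2\longrightarrow0.$$
The $g_j$ are uniformly bounded, so $\bbE[g_j^2\one_E]\to0$. In other words, $\bbE[g_j^2\,p]\to0$, where $p(w,c):=\bbP(E\,|\,w,c)$.

It remains to see that $p>0$ almost surely. The set $B:=\{p=0\}$ is invariant. So the product $\one_B^1\one_B^2\one_B^3\one_B^4$ is $\I$-measurable, and it vanishes almost everywhere on $E$. For $G:=F\one_B$, the definition of $E$ then gives
$$0=\bbE[G^1G^2G^3G^4]=\iint\Big(\int G(w,c)G(w',c)\,dc\Big)^2dw\,dw'.$$
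The integral operator $P$ with kernel $G$ thus satisfies $PP^*=0$. Hence $G=0$, and $B$ is a null set because $|F|=1$.
\end{proof}

\section{Filtrations indexed by trees}\label{sect:trees}

\subsection{A weakly mixing version of Example \ref{exe:signs}}

We need a process of signs with zero entropy that can absorb another one, as a uniform sequence does. We will take signs that are constant on the classes of a random partition of $\bbZ$, and arrange for the previous process to be nearly constant on these classes. The mechanism is related to the finite multiplier theorem of Furstenberg and Weiss \cite{FW}, and the base is a variant of the rank one map of del Junco and Rudolph \cite{dJR}.

Set $R_j:=2^{j^2}$, $q_1:=1$ and $q_{j+1}:=2R_jq_j+1$. Let $\bfS$ be the following rank one system. Its tower $j$ has height $q_j$. To get tower $j+1$, we cut it into $2R_j$ columns, numbered from $0$, and stack them in order, with a single spacer between columns $R_j-1$ and $R_j$. The measure $\eps_j$ of the complement of tower $j$ is at most $\sum_{l>j}1/q_l$, so $\sum_j\eps_j<\infty$.

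The system $\bfS$ is ergodic, and $T^{q_j}\to\mathrm{Id}$. Outside a set whose measure tends to $0$, the map $T^{q_jR_j/2}$ lowers the level in tower $j$ by one on the columns $R_j/2,\dots,R_j-1$, and preserves it on the other columns. So it converges weakly to $\frac34\mathrm{Id}+\frac14T^{-1}$. An eigenvalue $z$ must then satisfy $|3+\bar z|=4$, so $\bfS$ is weakly mixing.

For $n\le0$ and $j\ge1$, set $r_{n,j}:=2^{j\min(j,1-n)}$. Then
$$r_{n,j}\text{ divides }R_j,\qquad r_{n,j}\ge2^j,\qquad\sum_j r_{n,j}/r_{n-1,j}<\infty.$$
If $s$ is in tower $j$, let $a_j(s)$ be its column, and call $\ell_{n,j}(s):=\lfloor a_j(s)/r_{n,j}\rfloor$ its \emph{label}. Otherwise, set $a_j(s):=0$ and $\ell_{n,j}(s):=*$. We define an equivalence relation on $\bbZ$ by
$$i\sim_{n,s}i'\quad\Longleftrightarrow\quad\ell_{n,j}(T^is)=\ell_{n,j}(T^{i'}s)\ \text{ for all }j\ge1,$$
and we set $t_{n,J}(s):=\sum_{j\le J}(a_j(s)\bmod r_{n,j})\,q_j$.

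\begin{lem}\label{lem:classes}
For each $n\le0$:
\begin{enumerate}[label=(\roman*)]
\item almost surely, every class of $\sim_{n,s}$ has density zero;
\item for every integer $a\ge0$, we have $\bbP(0\not\sim_{n,s}-aq_j)\le a/r_{n,j}+\eps_j$;
\item almost surely, if $i\sim_{n,s}i'$, then $i-t_{n,J}(T^is)=i'-t_{n,J}(T^{i'}s)$ for all large $J$.
\end{enumerate}
\end{lem}

\begin{proof}
On tower $j_0$, the labels of index $j\ge j_0$ are independent, and each is uniform on at least two values. So a class is contained in the set of visit times to sets of arbitrarily small measure, taken from a countable family. The ergodic theorem gives (i).

Suppose that $s$ is in tower $j$ and that $a_j(s)\bmod r_{n,j}\ge a$. Since $r_{n,j}$ divides $R_j$, the map $T^{-aq_j}$ replaces $a_j(s)$ by $a_j(s)-a$, and changes neither the level in tower $j$ nor the columns in the later towers. It preserves all the labels, which gives (ii).

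If $j_0\le J$ is the index of the first tower containing a point, its level in tower $J+1$ is
$$c_{j_0}+\sum_{j=j_0}^J\big(a_jq_j+\one_{a_j\ge R_j}\big),$$
where $c_{j_0}$ depends only on $j_0$. So that level, minus $t_{n,J}$, is a function of the labels. Almost surely, for large $J$, the levels of $T^is$ and $T^{i'}s$ in tower $J+1$ differ by $i-i'$. This gives (iii).
\end{proof}

Let $G_n(s)\subset\{\pm1\}^\bbZ$ be the compact group of the sequences that are constant on the classes of $\sim_{n,s}$. It contains the constant sequence $-1$, and the shift maps it onto $G_n(Ts)$. For a countable set $I$, let $\bfS_n[I]$ be the system with coordinates $(s,(e_u)_{u\in I})$ in which, given $s$, the processes $e_u$ are independent and Haar distributed on $G_n(s)$. When $I$ has one element, we denote this system by $\bfX_n$.

\begin{lem}
The system $\bfS_n[I]$ is weakly mixing and has zero entropy.
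\end{lem}

\begin{proof}
By Lemma \ref{lem:classes} (ii) with $a=1$, it is rigid along $(q_j)$, so its entropy is zero. Let $H$ be the product of a bounded function of $s$ and of finitely many signs $e_u(i)$, with positions $i$ in a finite set $A$. Set $H_0:=H-\bbE[H\,|\,s]$. Given $s$, the variables $H_0$ and $H_0\circ T^k$ are independent unless some class meets both $A$ and $A+k$. By Lemma \ref{lem:classes} (i), those exceptional $k$ have density zero. So the correlations of $H_0$ tend to $0$ in absolute Ces\`aro mean. Such functions span a dense subspace of the orthogonal complement of $L^2(\bfS)$, and $\bfS$ is weakly mixing.
\end{proof}

\begin{lem}\label{lem:transfer}
On $\bfX_{n-1}\otimes\bfS$, with coordinates $((s',m),s)$, the limit
$$\Psi_n(m,s)(i):=\lim_{J\to\infty}m\big(i-t_{n,J}(T^is)\big)$$
exists almost surely and defines a process. It satisfies $\Psi_n(m,s)\in G_n(s)$ and $\Psi_n(-m,s)=-\Psi_n(m,s)$.
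\end{lem}

\begin{proof}
Condition on $s$. The positions read at stages $J-1$ and $J$ differ by $aq_J$ with $0\le a<r_{n,J}$. By stationarity and Lemma \ref{lem:classes} (ii), the two values of $m$ differ with probability at most $r_{n,J}/r_{n-1,J}+\eps_J$. This is summable, so the limit exists. It belongs to $G_n(s)$ by Lemma \ref{lem:classes} (iii). The other properties are read from the formula.
\end{proof}

\subsection{Construction of the filtrations}

Let $\bfV_n:=\bfQ\otimes\bfS_n[\bbU]$, with coordinates $(Q,s,(e_u)_{u\in\bbU})$. Let $(g_j)$ be a sequence of $\{\pm1\}$-valued functions that generates the $\s$-algebra of $\bfS$, and in which each term is repeated infinitely often. We add to $\bfV_n$ the following countable family of locks.
\begin{description}[leftmargin=*]
\item[The base lock,] for the sequence $D_j(i):=g_j(T^is)$.
\item[The link at $u$,] for each $u\in\bbU$, for the sequence $D_j:=e_u\prod_{k<j}e_{uk}$.
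\item[The pin at $u$,] for each $u\in\bbU$, for the constant sequence $D_j:=e_u$.
\end{description}
We add them one at a time, each time applying Theorem \ref{thm:lock} to the system obtained so far. The inverse limit $\hat\bfZ_n$ is weakly mixing and has zero entropy. It consists of $\bfV_n$ and of independent fair signs $F_\alpha$, one for each lock $\alpha$. The cocycle $\varphi_\alpha$ of $F_\alpha$ is a function on $\bfV_n$, so forgetting some of these signs gives a factor. For a tree $\calT$, let $\bfZ_n^\calT$ be the factor obtained by \emph{forgetting the pins at the words of $\calT$}.

We now put these systems together. Let $X_n=(s_n,m_n)$, $n\le0$, be independent, with $X_n$ distributed as $\bfX_n$. Set
\begin{equation}\label{eq:rec}
\kappa_n:=\Psi_n(m_{n-1},s_n),\qquad e_{n,\varnothing}:=m_n\kappa_n.
\end{equation}
Given $s_n$ and $(X_k)_{k<n}$, the process $\kappa_n$ is a fixed element of $G_n(s_n)$, so $e_{n,\varnothing}$ is Haar distributed on that group. Hence $(s_n,e_{n,\varnothing})$ is distributed as $\bfX_n$ and is independent of $(X_k)_{k<n}$. Given all the $X_k$, draw variables $\hat Z_n$ independently, each with the law of $\hat\bfZ_n$ conditioned on $(s,e_\varnothing)=(s_n,e_{n,\varnothing})$. The joint law is invariant, and $\hat Z_n$ is independent of $(X_k,\hat Z_k)_{k<n}$.

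Fix a tree $\calT$. Let $Z_n$ be the image of $\hat Z_n$ in $\bfZ_n^\calT$, and $V_n=(Q_n,s_n,(e_{n,u})_u)$ its image in $\bfV_n$. We define
$$\F_n=\F_n^\calT:=\s(X_k,Z_k;\ k\le n).$$
To view this as an element of $\mathfrak F$, list in row $n$ a fixed countable family of $\{\pm1\}$-valued processes that generates $\s(X_n,V_n)$, and the processes of the locks of $\hat Z_n$, each forgotten pin being replaced by the constant $1$. A finite dimensional marginal then depends on $\calT$ only through finitely many words. So $\calT\mapsto\F^\calT$ is continuous.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By \eqref{eq:rec}, $X_n$ is a function of $X_{n-1}$ and $Z_n$. So $\s(Z_n)$ is an innovation for $\F_n\to\F_{n-1}$. For the same reason, the $\s$-algebras $\s(X_p,Z_{p+1},\dots,Z_0)$ increase to $\F_0$ as $p\to-\infty$. Each of them is a direct product of weakly mixing systems of zero entropy, so $\F_0$ has those two properties.

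To prove I-cosiness, it is enough to make the two copies of $(X_p,Z_{p+1},\dots,Z_0)$ equal, for any given $p$. Take copies that are independent up to time $p-1$. At time $p$, use for both the same $X_p$, independent of the joint past. Define $e'_{p,\varnothing}$ and $e''_{p,\varnothing}$ by \eqref{eq:rec}, and draw $Z'_p$ and $Z''_p$ conditionally independently, as above. For $n>p$, use for both copies the same $Z_n$, independent of the joint past. At every time $n$, each of $Z_n'$ and $Z_n''$ is independent of $\F'_{n-1}\vee\F''_{n-1}$. So this is a real time joining.
\end{proof}

\subsection{Trees with an infinite branch}\label{sect:branch}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $b\subset\calT$ be the set of the finite prefixes of an infinite branch. Fix $n$, and let $\tilde V_n$ be obtained from $V_n$ by replacing $e_{n,u}$ with $e_{n,u}\kappa_n$ for every $u\in b$.

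We claim that, for each lock $\alpha$ of $\bfZ_n^\calT$, the processes $D_j$ are the same for $V_n$ and $\tilde V_n$ from some index $j_\alpha$ on. This is clear for the base lock. It holds for the remaining pins, which are at words outside $\calT$, hence outside $b$. Consider the link at $u$. If $u\notin b$, no child of $u$ is in $b$, and nothing changes. If $u\in b$, exactly one child $uk$ is in $b$, and the two factors $\kappa_n$ cancel when $j>k$. This proves the claim.

Let $f_{\alpha,j}$ be the functions that define $\varphi_\alpha$. By the claim, $f_{\alpha,j}(\tilde V_n)=f_{\alpha,j}(V_n)$ for $j\ge j_\alpha$. Therefore
$$\tilde F_\alpha:=F_\alpha\prod_{j<j_\alpha}f_{\alpha,j}(V_n)f_{\alpha,j}(\tilde V_n)\quad\text{satisfies}\quad\tilde F_\alpha\circ T=\tilde F_\alpha\,\varphi_\alpha(\tilde V_n).$$
So $\tilde Z_n:=(\tilde V_n,(\tilde F_\alpha)_\alpha)$ generates a factor $\s$-algebra contained in $\F_n$.

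Given $\F_{n-1}$, $Q_n$ and $s_n$, we have multiplied each $e_{n,u}$ by a fixed element of $G_n(s_n)$. Given $\F_{n-1}$ and $V_n$, we have multiplied each $F_\alpha$ by a fixed sign. Both operations preserve the conditional laws, so $\tilde Z_n$ is independent of $\F_{n-1}$. In particular, the $\tilde Z_n$ are mutually independent.

Since $\varnothing\in b$, the coordinate of $\tilde V_n$ at $\varnothing$ is $m_n$. So $X_n$ is a function of $\tilde Z_n$. It follows that $\kappa_n$, and then $Z_n$, are functions of $(\tilde Z_{n-1},\tilde Z_n)$. Hence $\F_n=\s(\tilde Z_k;\,k\le n)$ for every $n$.
\end{proof}

\subsection{Trees with no infinite branch}

\begin{lem}\label{lem:pinned}
Assume that $\calT$ has no infinite branch. If $\bfZ_n^\calT$ is a factor of $\bfW\otimes\bfC$ and is independent of $\bfW$, then $s$ and $e_\varnothing$ are pinned.
\end{lem}

\begin{proof}
Theorem \ref{thm:lock} (ii) applies to every lock of $\bfZ_n^\calT$. The base lock shows that $s$ is pinned, and the pins show that $e_u$ is pinned for every $u\notin\calT$. Suppose that $e_{uk}$ is pinned for every child $uk$ of some word $u$. For the link at $u$, the variable $D_j(0)$ is then the product of $e_u(0)$ and of a pinned sign. So $D_j(0)$ and $e_u(0)$ are at the same distance from $L^2(\K(\W)\vee\C)$. That distance tends to $0$, so $e_u$ is pinned.

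Thus, if $e_u$ is not pinned, then $u\in\calT$ and some $e_{uk}$ is not pinned either. If $e_\varnothing$ were not pinned, iterating this would give an infinite branch of $\calT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Assume that $\F$ is immersed in $\G$, where $\G_n=\bigvee_{k\le n}\C_k$ and the $\C_k$ are independent factor $\s$-algebras. The variable $Z_n$ is $\G_{n-1}\vee\C_n$-measurable, and it is independent of $\G_{n-1}$ by \eqref{eq:imm}. By Lemma \ref{lem:pinned}, $(s_n,e_{n,\varnothing})$ is $\K(\G_{n-1})\vee\C_n$-measurable.

Fix $p<0$ and set
$$\scrH_p:=\K(\G_p)\vee\C_{p+1}\vee\cdots\vee\C_0.$$
By (K1), the pairs $(s_n,e_{n,\varnothing})$ with $p<n\le0$ are $\scrH_p$-measurable. By (K2), $X_p$ is independent of $\K(\G_p)$, and therefore of $\scrH_p$.

The recursion $m_n=e_{n,\varnothing}\Psi_n(m_{n-1},s_n)$ expresses $m_0(0)$ as a function of those pairs and of $m_p$. By Lemma \ref{lem:transfer}, this function is odd in $m_p$. Since $m_p$ and $-m_p$ have the same law, we get $\bbE[m_0(0)\,|\,\scrH_p]=0$. In particular,
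$$\bbE[m_0(0)\,|\,\C_{p+1}\vee\cdots\vee\C_0]=0.$$
As $p\to-\infty$, the left-hand side converges to $m_0(0)$, which has modulus $1$. This is a contradiction.
\end{proof}

\subsection{The case of a single extension}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
The pair $(X_{-1},\hat Z_0)$ generates the system $\bfX_{-1}\otimes\hat\bfZ_0$, which is weakly mixing and has zero entropy. Using the factor map $Q_0$, add to it a lock $F_*$ for the constant sequence $D_j:=m_0$. Set
$$\B:=\s(X_{-1}),\qquad\A^\calT:=\s(X_{-1},Z_0,F_*).$$
Continuity in $\calT$ is obtained as before.

Suppose that $\calT$ has an infinite branch, and take $\tilde Z_0$ from Section \ref{sect:branch}. The cocycle of $F_*$ is a function of $(Q_0,m_0)$, hence of $\tilde Z_0$, and $F_*$ is independent of $(X_{-1},\tilde Z_0)$. So $\s(\tilde Z_0,F_*)$ is an innovation.

Suppose that $\calT$ has no infinite branch, and that $\W$ and $\C$ are as in the definition of a standard extension. Each of $Z_0$ and $(Q_0,m_0,F_*)$ is independent of $\B$, hence of $\W$. By Lemma \ref{lem:pinned} and Theorem \ref{thm:lock}, the variables $s_0$, $e_{0,\varnothing}$ and $m_0$ are pinned. So $\kappa_0=e_{0,\varnothing}m_0$ is pinned. However, $\kappa_0=\Psi_0(m_{-1},s_0)$ is odd in $m_{-1}$, which is independent of $\K(\W)\vee\C$ by (K2). This gives
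$$\kappa_0(0)=\bbE[\kappa_0(0)\,|\,\K(\W)\vee\C]=0,$$
a contradiction.
\end{proof}

\begin{rmq}
Let $\calT_k$ consist of $\varnothing$ and of the words whose first letter is at least $k$. These trees have infinite branches, and they decrease to $\{\varnothing\}$. So the $\s$-algebras $\A^{\calT_k}$ increase to $\A^{\{\varnothing\}}$. An increasing union of product type extensions of a fixed base can therefore be non-standard.
\end{rmq}

\section{A criterion for filtrations with relatively Bernoulli steps}\label{sect:bernoulli}

A \emph{Bernoulli innovation} is an i.i.d.\ process $\beta$, with values in a standard Borel space, such that $\s(\beta)$ is an innovation. An extension is \emph{relatively Bernoulli} if it has one. We allow trivial steps and infinite entropy.

\begin{thm}\label{thm:bernoulli}
Let $\F$ be a dynamical filtration whose steps are relatively Bernoulli. The following are equivalent:
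\begin{enumerate}[label=(\roman*)]
\item $\F$ is of product type;
\item $\F$ is standard;
\item $\F$ is I-cosy.
\end{enumerate}
In that case, $\F$ is generated by a sequence of Bernoulli innovations.
\end{thm}

Only (iii) $\Rightarrow$ (i) needs a proof. We follow the plan used in the static case in \cite{ES}: freeze the distant past of the second copy, replace the couplings by bijections, and concatenate the innovations obtained in this way. Freezing a factor is not compatible with $T$, so we will do it on finite blocks, along a Rokhlin tower taken from one additional innovation.

\subsection{From couplings to innovations}

\begin{lem}\label{lem:matching}
Let $\pi$ be a probability measure on a finite set $A$, and $\gamma$ a coupling of $\pi$ with itself. There are bijections $\Pi_\ell:A^\ell\to A^\ell$, sending each word to a rearrangement of itself, such that, for $b$ of law $\pi^{\otimes\ell}$,
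$$\bbE\sum_{x,x'\in A}\Big|\#\{i;\ b_i=x,\ (\Pi_\ell b)_i=x'\}-\ell\gamma(x,x')\Big|=o(\ell).$$
\end{lem}

\begin{proof}
Consider the set of the words in which each letter $x$ appears a given number $n_x$ of times. Let $\theta\le\ell$ be the minimum of $n_x/\pi(x)$ on the support of $\pi$. The row and column sums of the matrix $(\lfloor\theta\gamma(x,x')\rfloor)$ are at most $(n_x)$. So we can increase its entries to get an integer matrix $G$ whose row and column sums are exactly $(n_x)$. We have $\|G-\ell\gamma\|_1\le2(\ell-\theta+|A|^2)$.

Join two words $b$ and $b'$ of our set when each pair $(x,x')$ appears $G(x,x')$ times among the $(b_i,b_i')$. By symmetry, this bipartite graph is regular, of positive degree. It therefore has a perfect matching, which defines $\Pi_\ell$ on this set. Finally, $\theta/\ell\to1$ in probability by the law of large numbers.
\end{proof}

\begin{lem}\label{lem:local}
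Assume that $\F$ is I-cosy and has Bernoulli innovations $(\beta_n)_{n\le0}$, infinitely many of which are non-trivial. Let $\xi$ be finite valued and $\F_0$-measurable, and let $\delta>0$. Then there are $p<0$, Bernoulli innovations $\tilde\beta_p,\dots,\tilde\beta_0$ at times $p,\dots,0$, and a function $\tilde\xi$ of these innovations, such that $\bbP(\xi\ne\tilde\xi)\le9\delta$.
\end{lem}

\begin{proof}
Take a real time joining with $\bbP(\xi'\ne\xi'')\le\delta$ and $\F'_p\indep\F''_p$. By lowering $p$, we may assume that $p<0$ and that $\beta_p$ is non-trivial.

\medskip\noindent\emph{Reduction to finite blocks.} Outside a set of measure $\delta$, $\xi$ is a function of a finite valued $\F_p$-measurable variable $\eta$ and of the cells containing $\beta_n(i)$, for $p<n\le0$ and $|i|\le r$. Here $r$ is a large integer, and the cells are those of suitable finite partitions of the alphabets. Take $N\ge2r/\delta$. Let $y:=(\eta\circ T^i)_{0\le i<N}$, let $b_n$ be the list of the cells of $\beta_n(0),\dots,\beta_n(N-1)$, and let $b:=(b_n)_{p<n\le0}$. Denote by $d$ the normalized Hamming distance, and set $\bar\xi:=(\xi\circ T^i)_{0\le i<N}$. There is a map $\Phi$ such that $\bbE\,d(\bar\xi,\Phi(y,b))\le2\delta$. In the joining, this gives
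$$\bbE\,d\big(\Phi(y',b'),\Phi(y'',b'')\big)\le5\delta.$$
Fix a value $y^*$, of positive probability, such that this inequality still holds conditionally on $y''=y^*$. This conditioning does not change the law of $y'$.

A \emph{history before $n$} is a value $h$ of $(y',(b'_k,b''_k)_{p<k<n})$. Let $\gamma_h$ be the law of $(b'_n,b''_n)$ given that history and $y''=y^*$. By \eqref{eq:imm}, both of its marginals are the law of $b_n$. For histories of probability zero, take the diagonal coupling. Starting from a value $y$ and applying these kernels successively gives a law $\Gamma_y$ on pairs $(b,\tilde b)$. The function
$$c(y):=\int d\big(\Phi(y,b),\Phi(y^*,\tilde b)\big)\,d\Gamma_y(b,\tilde b)$$
satisfies $\bbE\,c(y)\le5\delta$. We now go back to the original system, where $g:=c(y)+d(\bar\xi,\Phi(y,b))$ has expectation at most $7\delta$.

\medskip\noindent\emph{The tower.} Let $M$ be large. Since $\beta_p$ is non-trivial, it generates an aperiodic factor. Take a $\s(\beta_p)$-measurable Rokhlin tower of height $NM$, base $B$ and measure at least $1-\delta$. Set $B':=\bigcup_{0\le k<M}T^{kN}B$. The sets $T^aB'$, $0\le a<N$, are disjoint. So, after replacing $B$ by some $T^aB$, we may assume that
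\begin{equation}\label{eq:phase}
N\,\bbE[g\one_{B'}]\le7\delta.
\end{equation}
Each passage of an orbit through the tower consists of $M$ blocks of length $N$, and each block carries a value of $(y,b)$.

\medskip\noindent\emph{The new innovations.} Set $\tilde\beta_p:=\beta_p$. We define $\tilde\beta_n$ by induction on $n>p$, and we write $\tilde b_n$ for its list of cells on a block. Outside the passages through the tower, $\tilde\beta_n$ coincides with $\beta_n$. In one passage, each block has a history $h=(y,(b_k,\tilde b_k)_{p<k<n})$. For each $h$, consider the $\ell$ blocks with that history, and the word of length $\ell$ formed by their values of $b_n$. Apply to this word the bijection $\Pi_\ell$ given by Lemma \ref{lem:matching} for $\gamma_h$. This amounts to a permutation of the $\ell$ blocks, which we choose as a function of $h$ and of the word. We get $\tilde\beta_n$ by moving the values of $\beta_n$ according to that permutation.

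This rule commutes with $T$. The tower and the histories are $\F_{n-1}$-measurable. Once they are fixed, the map $\beta_n\mapsto\tilde\beta_n$ is a bijection that preserves the product law. Indeed, on each group of blocks it permutes the cells, and on each cell it is a permutation of coordinates. So $\tilde\beta_n$ is a Bernoulli innovation.

\medskip\noindent\emph{The estimate.} Condition on $\F_p$ and consider one passage. By Lemma \ref{lem:matching} and induction on $n$, the number of blocks that carry $(y,b,\tilde b)$ is $\Gamma_y(b,\tilde b)$ times the number of blocks that carry $y$, up to an error whose expected modulus is $o(M)$. This bound is uniform, because the kernels $\gamma_h$ form a finite family that does not depend on $M$.

Define $\tilde\xi$ so that its values along each block are $\Phi(y^*,\tilde b)$, and give it a fixed value outside the tower. It is a function of $\tilde\beta_p,\dots,\tilde\beta_0$. Using \eqref{eq:phase} and $N\bbP(B)\le1/M$, we get
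$$\bbP(\xi\ne\tilde\xi)\le\delta+N\,\bbE[g\one_{B'}]+N\bbP(B)\,o(M)\le8\delta+o(1).$$
It remains to take $M$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bernoulli}]
Assume that $\F$ is I-cosy. Then $\bigcap_n\F_n$ is trivial, because the two copies of one of its events are independent in every joining allowed by the definition. This settles the case where only finitely many steps are non-trivial.

Otherwise, let $(A_k)$ be a dense sequence of events in $\F_0$, each repeated infinitely often. At stage $k$, suppose that Bernoulli innovations $\tilde\beta_l$ have been chosen at all times $l>n$, with $n=0$ at the first stage. Together with $\F_n$, they generate $\F_0$. So, outside a set of measure $1/k$, $\one_{A_k}$ is a function of these innovations and of a finite valued $\F_n$-measurable variable $\xi$. The filtration $(\F_l)_{l\le n}$ is I-cosy. Lemma \ref{lem:local} gives Bernoulli innovations at times $p,\dots,n$ that determine $\xi$ outside a set of measure $1/k$. We keep them and go to the next stage.

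In the end, we have independent processes $(\tilde\beta_l)_{l\le0}$ that generate $\F_0$. Those with $l\le n$ are $\F_n$-measurable, and the others are jointly independent of $\F_n$. Hence $\F_n=\s(\tilde\beta_l;\,l\le n)$ for every $n$.
\end{proof}

\subsection{Applications and questions}

We use three theorems of Ornstein \cite{Ornstein}, which hold for finite or infinite entropy. Bernoulli shifts of equal entropy are isomorphic, their factors are Bernoulli, and their countable direct products are Bernoulli.

\begin{cor}
\begin{enumerate}[label=(\roman*)]
\item I-cosy filtrations with relatively Bernoulli steps are classified, up to isomorphism, by the sequence of the relative entropies of their steps.
\item On a Bernoulli shift, a dynamical filtration is of product type if and only if it is I-cosy and its steps are of product type.
\item If a system has an I-cosy weak Pinsker filtration, that filtration is of product type and the system is Bernoulli.
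\end{enumerate}
\end{cor}

\begin{proof}
For (i), take the generating innovations given by Theorem \ref{thm:bernoulli} and apply the isomorphism theorem to each of them. For (ii), an innovation is a factor of a Bernoulli shift, so a step of product type is relatively Bernoulli. For (iii), a weak Pinsker filtration has relatively Bernoulli steps by definition, and $\F_0$ is the full $\s$-algebra \cite{BenzoniWP}. So the system is a countable direct product of Bernoulli shifts.
\end{proof}

Item (iii) is asked in \cite{BenzoniWP}. Theorem \ref{thm:bernoulli} also applies to a cellular automaton $\tau$ with additive i.i.d.\ noise, $X_n=\tau X_{n-1}+\beta_n$, as in \cite{LdR}, since the noise $\beta_n$ is then a Bernoulli innovation.

Item (ii) shows that the non-standard filtrations of Theorem \ref{thm:main} have no analogue on a Bernoulli shift. Our construction uses rigidity in Lemma \ref{lem:transfer} and zero entropy in Theorem \ref{thm:lock}, and it leaves the intermediate cases open.

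\begin{quest}
Let $\F$ be an I-cosy dynamical filtration whose steps are of product type. Must it be standard if $\F_0$ is mixing? And if $\F_0$ is a $K$-system?
\end{quest}

\end{document}
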